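\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\md}{mod}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lp}{{}^{\perp}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introA}{Theorem \ref{rigid}}
\newtheorem*{introB}{Theorem \ref{thick}}
\newtheorem*{introL}{Lemma \ref{poles}}

\title{Recovering exceptional sequences and quivers from posets of subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

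\begin{document}

\begin{abstract}
The exceptional sequences of a hereditary algebra generate a poset of subcategories, which is the poset of noncrossing partitions of its Weyl group. We show that the abstract poset determines the sequences. For connected algebras with at least three simple modules, every isomorphism between two such posets either preserves all exceptional sequences or reverses all of them. We use this to classify the isomorphisms and to prove a reconstruction theorem: over an algebraically closed field, the lattice of thick subcategories of the derived category of a connected acyclic quiver without multiple arrows determines that category up to duality. This extends results of Biane and Heller from the classical finite types to all finite, tame and wild types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exceptional sequence is an ordered list of rigid indecomposable modules with no morphisms or extensions going backwards. The braid group acts transitively on the complete exceptional sequences of a hereditary algebra, by theorems of Crawley-Boevey \cite{cb93} and Ringel \cite{r94}. The same sequences appear elsewhere as
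\begin{itemize}
\item maximal chains of noncrossing partitions \cite{it09,hk16},
\item shortest reflection factorizations of a Coxeter element \cite{is10},
\item semiorthogonal decompositions of derived categories \cite{bk89}, and
\item ordered lists of $\mathbf{c}$-vectors of cluster algebras, in special cases \cite{st13}.
\end{itemize}

\noindent In type $\mathbb{A}$, Garver, Igusa, Matherne and Ostroff \cite{gimo} draw modules as strands. They read off the order of an exceptional pair from the clockwise order of two strands at a common endpoint, and they match labeled strand diagrams with chains of noncrossing partitions. The clockwise order comes from the drawing, and it is not visibly part of the poset. In this paper we show that it can be recovered from the poset, up to one global choice of orientation, and that the same is true for every connected hereditary algebra with at least three simple modules.

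Let $\Exc(H)$ be the poset of wide subcategories of $\md H$ that are generated by exceptional sequences. Its atoms correspond to the exceptional modules, so an isomorphism between two such posets induces a bijection on exceptional modules.

\begin{introA}
Let $H$ and $H'$ be connected hereditary algebras with at least three simple modules. Every poset isomorphism $\Exc(H)\to\Exc(H')$ either preserves exceptional sequences or reverses them.
\end{introA}

It follows that the poset determines the braid group action and the Weyl group. For quivers it often determines much more. Let $\Thick(Q)$ be the lattice of all thick subcategories of $D^b(\Bbbk Q)$.

\begin{introB}
Let $\Bbbk$ be algebraically closed, and let $Q$ and $Q'$ be connected acyclic quivers with at least three vertices. Suppose that $Q$ has no multiple arrows. Then $\Thick(Q)\cong\Thick(Q')$ if and only if $D^b(\Bbbk Q')$ is equivalent to $D^b(\Bbbk Q)$ or to $D^b(\Bbbk Q^{\mathrm{op}})$.
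\end{introB}

No tensor product or other extra structure is assumed here, and the isomorphism is not required to respect Grothendieck groups.

The closest earlier results concern finite Coxeter groups. Biane \cite{b97} showed that the automorphism group of the noncrossing partition lattice of type $\mathbb{A}$ is dihedral. Armstrong \cite{a09} describes a dihedral group of automorphisms in every finite type. Heller \cite{h19} determined the full group in type $\mathbb{B}_n$, and in type $\mathbb{D}_n$ for $n\neq4$. For infinite groups the poset can depend on the Coxeter element and need not be a lattice (see \cite{g26}), and we know of no previous description of its isomorphisms. The form of our statement is modeled on Ivanov's theorem on automorphisms of the curve complex \cite{i97}.

Our method is to treat a subcategory of rank three as an incidence geometry. Its \textbf{points} and \textbf{lines} are the elements of rank one and two. A point $P$ not on a line $L$ is a \textbf{pole} of $L$ if joining to $P$ is a bijection from the points of $L$ to the lines through $P$. The following lemma is the step that turns order-theoretic information into homological information.

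\begin{introL}
Let $H$ be connected of rank three, and let $L$ be a line with at least three points. Then $L$ has exactly two poles, namely the perpendicular categories $L^\perp$ and $\lp L$.
\end{introL}

Section \ref{sec:prelim} collects the facts about exceptional sequences that we need. In Section \ref{sec:poles}, we deduce Theorem \ref{rigid} from Lemma \ref{poles}, and then prove the lemma by studying the projection of $L$ from a pole.

In Section \ref{sec:groups}, we identify the isomorphisms of posets with isomorphisms of braid group actions and with isomorphisms of Weyl groups (Theorem \ref{classify}).

In Section \ref{sec:derived}, we lift isomorphisms of posets to derived equivalences (Theorem \ref{derived}). We then recognize $\Exc(\Bbbk Q)$ inside $\Thick(Q)$, which gives Theorem \ref{thick}.

In Section \ref{sec:app}, we describe the automorphism group for three families of quivers. It is finite for Dynkin quivers, and infinite but virtually cyclic for the other quivers without multiple arrows. It contains the braid group with index two when any two vertices are joined by multiple arrows.

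\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a finite dimensional hereditary algebra over a field $\Bbbk$, and $\md H$ is its category of finite dimensional modules. The \textbf{rank} $n$ of $H$ is its number of simple modules. We call $H$ \textbf{connected} if $\md H$ is not a product of two nonzero categories.

\subsection{Exceptional sequences}

A module $E$ is \textbf{exceptional} if it is indecomposable and $\Ext^1(E,E)=0$. A sequence $(E_1,\dots,E_r)$ of exceptional modules is an \textbf{exceptional sequence} if $\Hom(E_j,E_i)=0=\Ext^1(E_j,E_i)$ whenever $i<j$. It is an \textbf{exceptional pair} if $r=2$, and a \textbf{complete exceptional sequence} (CES) if $r=n$. Two modules are \textbf{orthogonal} if $\Hom$ and $\Ext^1$ between them vanish in both directions.

A full subcategory is \textbf{wide} if it is closed under kernels, cokernels and extensions. We write $\wide(E_1,\dots,E_r)$ for the smallest one containing the $E_i$. If the sequence is exceptional, we call this an \textbf{exceptional subcategory} of \textbf{rank} $r$. These subcategories, including $0$, form the poset $\Exc(H)$ under inclusion. For a subcategory $\cA$, put
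\begin{align*}
\cA^\perp&=\{M:\Hom(A,M)=0=\Ext^1(A,M)\text{ for all }A\in\cA\},\\
\lp\cA&=\{M:\Hom(M,A)=0=\Ext^1(M,A)\text{ for all }A\in\cA\}.
\end{align*}
The \textbf{Euler form} on $K_0(H)$ is $\langle M,N\rangle=\dim_\Bbbk\Hom(M,N)-\dim_\Bbbk\Ext^1(M,N)$. We put $q(x)=\langle x,x\rangle$, and we use the same letter for a module and its class in such formulas.

\begin{theorem}[\cite{cb93,r94,hk16}]\label{basic}
Let $(E_1,\dots,E_r)$ be an exceptional sequence and let $\cA=\wide(E_1,\dots,E_r)$.
\begin{itemize}
\item[$a)$] The category $\cA$ is equivalent to the module category of a hereditary algebra of rank $r$, and the sequence is complete in $\cA$.
\item[$b)$] The categories $\cA^\perp$ and $\lp\cA$ are exceptional of rank $n-r$, and $\lp(\cA^\perp)=\cA=(\lp\cA)^\perp$. The sequence becomes complete if we prepend a CES of $\cA^\perp$ or append a CES of $\lp\cA$, and a CES generates $\md H$.
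\item[$c)$] The classes of the terms of a CES form a basis of $K_0(H)$. An exceptional module is determined up to isomorphism by its class.
\end{itemize}
\end{theorem}

Thus $\Exc(H)$ is graded by rank, and the interval below $\cA$ is the poset of exceptional subcategories of $\cA$. We call the elements of rank one \textbf{points} and identify them with the exceptional modules. We call the elements of rank two \textbf{lines}. The \textbf{span} of $\cA$ is the subspace of $K_0(H)\otimes\mathbb{R}$ spanned by the classes of its objects.

\subsection{Lines and mutations}\label{sec:lines}

Let $L$ be a line. Each point $X$ of $L$ has a unique \textbf{successor} $\nu_L(X)$ in $L$ such that $(X,\nu_L(X))$ is an exceptional pair. We use the following standard description of hereditary algebras of rank two \cite{dr76,r76,r94}. Let $(a,b)$ be the valuation of $L$.
\begin{itemize}
\item[$i)$] The number $m$ of points of $L$ is $2,3,4,6$ or $\infty$ according as $ab=0,1,2,3$ or $ab\ge4$. The permutation $\nu_L$ has a single orbit.
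\item[$ii)$] If $m<\infty$, then $q$ is positive definite on the span of $L$, and the classes of the points span $m$ directions that are equally spaced with respect to $q$.
\item[$iii)$] If $m=\infty$, these directions accumulate exactly at the directions on which $q$ vanishes. For $ab=4$ there is one such direction, spanned by the class $\delta$ of a nonzero module, and $q$ is a multiple of the square of a linear form. For $ab>4$ there are two, and they are irrational because $ab(ab-4)$ is not a square.
\item[$iv)$] For an exceptional pair $(X,Y)$, at most one of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ is nonzero. The line $\wide(X,Y)$ has two points if and only if $X$ and $Y$ are orthogonal.
\end{itemize}
We call a line \textbf{long} if it has at least three points, and \textbf{short} otherwise.

The $i$th \textbf{mutation} of a CES replaces $(E_i,E_{i+1})$ by $(E_{i+1},\nu_L(E_{i+1}))$, where $L=\wide(E_i,E_{i+1})$.

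\begin{theorem}[\cite{cb93,r94}]\label{trans}
Mutations define a transitive action of the braid group $B_n$ on the set of CESs of $H$.
\end{theorem}

\subsection{Weyl groups and derived categories}\label{sec:weyl}

An exceptional module $E$ defines a reflection of $K_0(H)$ by
\[
s_E(x)=x-\frac{\langle x,E\rangle+\langle E,x\rangle}{\langle E,E\rangle}\,E .
\]
Order the simple modules so that $(S_1,\dots,S_n)$ is a CES. The \textbf{Weyl group} $W$ is the Coxeter group with generators $s_{S_1},\dots,s_{S_n}$. Let $T$ be the set of conjugates of these generators, and put $c=s_{S_1}\cdots s_{S_n}$. For an exceptional pair $(X,Y)$ generating a line $L$, the order of $s_Xs_Y$ is the number of points of $L$, and $s_{\nu_L(Y)}=s_Ys_Xs_Y$.

Let $|w|$ be the least number of elements of $T$ with product $w$. Write $u\le w$ if $|u|+|u^{-1}w|=|w|$. The poset of \textbf{noncrossing partitions} is $NC(W,c)=\{w:w\le c\}$.

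\begin{theorem}[\cite{it09,is10,hk16}]\label{nc}
The rule $\wide(E_1,\dots,E_r)\mapsto s_{E_1}\cdots s_{E_r}$ is a well-defined poset isomorphism $\Exc(H)\to NC(W,c)$.
\end{theorem}

Intersecting with $\md H$ identifies the thick subcategories of $D^b(H)$ with the wide subcategories of $\md H$ \cite{br07}. The exceptional objects of $D^b(H)$ are the shifts of exceptional modules. Hence a triangle equivalence, covariant or contravariant, induces an isomorphism of posets of exceptional subcategories. In particular, the duality $\Hom_\Bbbk(-,\Bbbk)$ induces an isomorphism $\Exc(H)\to\Exc(H^{\mathrm{op}})$. It reverses exceptional sequences and interchanges the two kinds of perpendicular categories.

\section{Points, lines and poles}\label{sec:poles}

In this section, we recover the successor maps $\nu_L$ from the poset. We work first in rank three and then compare the results across an algebra of arbitrary rank.

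\subsection{Poles and exceptional sequences}

\begin{lemma}\label{incidence}
Let $H$ have rank three.
\begin{itemize}
\item[$a)$] Distinct lines have distinct spans, and they have at most one point in common.
\item[$b)$] For a point $P$, the map $X\mapsto\wide(P,X)$ is a bijection from the points of $\lp P$ to the lines through $P$. The same holds for $P^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{basic} $c)$, the class of a point is a primitive nonnegative vector, so distinct points have linearly independent classes. The Euler form is nondegenerate. Hence the span of $L$ determines the direction of the class of $L^\perp$, and so it determines $L^\perp$ and $L$. This proves $a)$. The inverse maps in $b)$ send a line $M$ to $\nu_M(P)$ and to $\nu_M^{-1}(P)$.
\end{proof}

\begin{definition}
Let $H$ have rank three. A point $P$ is a \textbf{pole} of a line $L$ if $P$ is not on $L$, every point of $L$ lies on a line through $P$, and every line through $P$ contains a point of $L$.
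\end{definition}

This definition refers only to the poset. By Lemma \ref{incidence} $a)$, it agrees with the one in the introduction. The next lemma is proved in Section \ref{sec:proofpoles}.

\begin{lemma}\label{poles}
Let $H$ be connected of rank three, and let $L$ be a line with at least three points. Then $L$ has exactly two poles, namely the perpendicular categories $L^\perp$ and $\lp L$.
\end{lemma}

\begin{example}\label{A3}
In type $\mathbb{A}_3$, the points are the six chords $ij$ of a square with vertices $0,1,2,3$. There are four long lines, the triangles, and two short lines, the pairs of opposite sides. The poles of $\{01,12,02\}$ are $23$ and $03$. The chord $13$ is not a pole, since it crosses $02$. The short line $\{01,23\}$ has four poles, so the lemma needs its hypothesis on $L$.
\end{example}

Let $\varphi:\Exc(H)\to\Exc(H')$ be a poset isomorphism. We say that a long line $L$ is \textbf{positive} if $\varphi\nu_L=\nu_{\varphi(L)}\varphi$ on the points of $L$, and \textbf{negative} if $\varphi\nu_L=\nu_{\varphi(L)}^{-1}\varphi$. It cannot be both, because $\nu_L$ has a single orbit with at least three elements.

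\begin{lemma}\label{sign}
Let $H$ be connected of rank three, let $\varphi:\Exc(H)\to\Exc(H')$ be an isomorphism, and let $L$ be a long line. Then $H'$ is connected, and one of the following holds:
\begin{itemize}
\item[$a)$] $\varphi(L^\perp)=\varphi(L)^\perp$, $\varphi(\lp L)=\lp\varphi(L)$, and $L$ is positive;
\item[$b)$] $\varphi(L^\perp)=\lp\varphi(L)$, $\varphi(\lp L)=\varphi(L)^\perp$, and $L$ is negative.
\end{itemize}
Moreover, every long line through $L^\perp$ or $\lp L$ has the same sign as $L$.
\end{lemma}

\begin{proof}
If $H'$ were disconnected, the long line $\varphi(L)$ would be a direct factor, and only one point would lie off it. But $L$ has two poles. So $H'$ is connected, and by Lemma \ref{poles} the map $\varphi$ takes $\{L^\perp,\lp L\}$ to $\{\varphi(L)^\perp,\lp\varphi(L)\}$. After composing with the duality if necessary, we may assume that $\varphi(L^\perp)=\varphi(L)^\perp$. We must show that $L$ is positive.

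Put $P=L^\perp$, and put $L_X=\wide(P,X)$ for each point $X$ of $L$. Since $(P,X,\nu_L(X))$ is a CES, we have
\begin{equation}\label{succ}
\lp(L_X)=\nu_L(X).
\end{equation}
Call $X$ \emph{good} if $L_X$ is long and exactly one pole of $L_X$ lies on $L$. By \eqref{succ}, this pole is $\nu_L(X)$. Both the condition and the pole are defined by the poset and the pair $(L,P)$. Therefore $\nu_L$ and $\widetilde\nu=\varphi^{-1}\nu_{\varphi(L)}\varphi$ agree at all good points.

We claim that at most two points are not good. The lines $L$ and $P^\perp$ are distinct, since $P\ne\lp L$. So they have at most one common point. If $L_X$ is short, then $X$ is orthogonal to $P$, and $X$ is this common point. If $L_X$ is long and $X$ is not good, then the other pole $(L_X)^\perp$ lies on $L$. It also lies on $P^\perp$, because $P$ lies on $L_X$. So it is the common point, and this determines $L_X$ and $X$. The claim follows.

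Suppose that $\widetilde\nu\ne\nu_L$. Then $\widetilde\nu=\nu_L\circ(X\;Y)$ for a transposition $(X\;Y)$. We may assume that $Y=\nu_L^j(X)$ with $j>0$ minimal. Then $\{\nu_L(X),\dots,\nu_L^j(X)\}$ is an orbit of $\widetilde\nu$ that does not contain $X$. This is impossible, because $\widetilde\nu$ has a single orbit. Hence $L$ is positive.

Finally, every line through $P$ has the form $L_X$. Applying \eqref{succ} in both algebras gives
\[
\varphi(\lp(L_X))=\varphi(\nu_L(X))=\nu_{\varphi(L)}(\varphi(X))=\lp\varphi(L_X).
\]
If $L_X$ is long, it therefore falls under case $a)$. The statement about lines through $\lp L$ follows by passing to the opposite algebras.
\end{proof}

We say that $\varphi$ \textbf{preserves} exceptional sequences if $(E_1,\dots,E_r)$ is exceptional exactly when $(\varphi(E_1),\dots,\varphi(E_r))$ is. We say that it \textbf{reverses} them if the same holds with the second sequence written backwards. We now obtain our first main result.

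\begin{theorem}\label{rigid}
Let $H$ and $H'$ be connected hereditary algebras with at least three simple modules. Every poset isomorphism $\varphi:\Exc(H)\to\Exc(H')$ either preserves exceptional sequences or reverses them.
\end{theorem}

\begin{proof}
Let $L$ be a long line. Since $H$ is connected, some point $E$ of $L^\perp$ is not in $\lp L$. Then $E$ and $L$ generate a connected exceptional subcategory of rank three. Applying Lemma \ref{sign} to the interval below it shows that $L$ is positive or negative. We show that all long lines have the same sign.

Let $(X,Y,Z)$ be an exceptional sequence, and suppose that at least two of the lines $\wide(X,Y)$, $\wide(X,Z)$, $\wide(Y,Z)$ are long. Then $\wide(X,Y,Z)$ is connected, and we take perpendicular categories inside it. If $\wide(Y,Z)$ is long, the other two lines pass through $X=\wide(Y,Z)^\perp$. If it is short, then $\wide(X,Y)$ is long, and $\wide(X,Z)$ passes through $Z=\lp\wide(X,Y)$. In both cases, Lemma \ref{sign} shows that the long lines among the three have the same sign.

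Given a CES, form the graph whose vertices are its terms and whose edges are the non-orthogonal pairs. This graph is connected, since $H$ is connected and the terms generate $\md H$. Each edge generates a long line, and we have just seen that edges with a common vertex have the same sign. So the CES has a well-defined sign.

A mutation at an orthogonal pair leaves the graph unchanged. A mutation at a non-orthogonal pair replaces that pair by another one generating the same long line. In both cases the sign is unchanged. By Theorem \ref{trans}, all CESs have the same sign. Every long line is generated by two terms of some CES, so all long lines have this sign.

A pair $(X,Y)$ is exceptional if and only if $Y=\nu_L(X)$ for some line $L$, and on a short line $\nu_L$ exchanges the two points. Hence $\varphi$ preserves all exceptional pairs or reverses all of them. The theorem follows, because being an exceptional sequence is a condition on pairs.
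\end{proof}

\begin{remark}
Both hypotheses are needed. In rank two, every permutation of the points is an automorphism. For a product of two algebras, one can preserve the sequences in one factor and reverse them in the other.
\end{remark}

\subsection{Proof of Lemma \ref{poles}}\label{sec:proofpoles}

We first show that the directions of the points of a long line determine its quadratic form up to a scalar.

\begin{lemma}\label{conformal}
Let $L$ and $L'$ be long lines, and let $\pi$ be a linear isomorphism between their spans. Suppose that $\pi$ maps the directions of the points of $L$ bijectively onto those of the points of $L'$. Then $q\circ\pi$ is proportional to $q$ on the span of $L$.
\end{lemma}

\begin{proof}
Suppose that both lines have $m<\infty$ points. Let $\rho$ and $\rho'$ be the projective transformations given by rotating the two Euclidean planes through one $m$th of a half turn. The map $\pi$ preserves adjacency among the $m$ directions. So $\pi\rho\pi^{-1}$ agrees with one of $\rho'^{\pm1}$ on $m\ge3$ directions, and the two projective transformations are equal. The complex fixed directions of $\rho$ and $\rho'$ are the two zeros of the respective quadratic forms. Hence $q\circ\pi$ and $q$ have the same two zeros, and they are proportional.

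If $m=\infty$, then $\pi$ maps accumulation directions bijectively to accumulation directions. By $iii)$ of Section \ref{sec:lines}, either $q\circ\pi$ and $q$ have the same two zeros, or both are multiples of the square of the same linear form. Again they are proportional.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poles}]
The points $L^\perp$ and $\lp L$ are poles by Lemma \ref{incidence} $b)$. They are distinct, since otherwise $L$ would be a direct factor of $\md H$.

Let $P$ be any pole of $L$, and put $L'=\lp P$. The class of $P$ is not in the span of $L$. Otherwise a line joining $P$ to a point of $L$ would have the same span as $L$, contrary to Lemma \ref{incidence} $a)$. Therefore the projection
\[
\pi(x)=x-\frac{\langle x,P\rangle}{\langle P,P\rangle}\,P
\]
restricts to an isomorphism from the span of $L$ to the span of $L'$.

Let $X$ be a point of $L$. The line through $P$ and $X$ is $\wide(P,X')$ for a unique point $X'$ of $L'$. Since $\pi$ kills $P$ and fixes $X'$, it maps the direction of $X$ to that of $X'$. The map $X\mapsto X'$ is a bijection because $P$ is a pole. So Lemma \ref{conformal} applies. On the other hand, $\langle\pi(x),P\rangle=0$ gives
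\[
q(\pi(x))=\langle\pi(x),x\rangle=q(x)-\frac{\langle x,P\rangle\langle P,x\rangle}{\langle P,P\rangle}.
\]
We conclude that there is a real number $\lambda$ with
\begin{equation}\label{factor}
\langle x,P\rangle\,\langle P,x\rangle=\lambda\,q(x)\qquad\text{for all $x$ in the span of $L$.}
\end{equation}

\underline{Case 1}: $\lambda=0$. One of the two linear forms in \eqref{factor} vanishes on the span of $L$. So the class of $P$ is proportional to that of $L^\perp$ or that of $\lp L$. These classes are primitive and nonnegative, and Theorem \ref{basic} $c)$ gives $P=L^\perp$ or $P=\lp L$.

\underline{Case 2}: $\lambda\ne0$. The linear forms in \eqref{factor} have integer coefficients, so $q$ vanishes on a rational direction in the span of $L$. Hence $ab=4$ for this line, and $q$ is a multiple of a square. Both linear forms then vanish on $\delta$. It follows that $\langle\delta,x\rangle+\langle x,\delta\rangle=0$ for $x=P$ and for all $x$ in the span of $L$, hence for all $x$.

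We now use three facts from \cite{dr76}. A connected hereditary algebra with a nonzero nonnegative radical vector $\delta$ is tame. An indecomposable module $M$ over it is regular if and only if $\langle\delta,M\rangle=0$. In rank three there is exactly one nonhomogeneous tube, it has rank two, and so there are exactly two regular exceptional modules. The modules $P$, $L^\perp$ and $\lp L$ are all regular, and the last two are distinct. So $P$ is one of them.
\end{proof}

\section{Braid group actions and Weyl groups}\label{sec:groups}

Theorem \ref{rigid} reduces the classification of isomorphisms to that of the isomorphisms which preserve exceptional sequences. We describe these in two ways. Let $(W',T',c')$ be the data of Section \ref{sec:weyl} for $H'$.

\begin{theorem}\label{classify}
Let $H$ and $H'$ be connected of rank $n\ge3$. There are natural bijections between
\begin{itemize}
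\item[$a)$] poset isomorphisms $\Exc(H)\to\Exc(H')$ that preserve exceptional sequences,
\item[$b)$] $B_n$-equivariant bijections from the CESs of $H$ to the CESs of $H'$, and
\item[$c)$] group isomorphisms $\psi:W\to W'$ with $\psi(T)=T'$ and $\psi(c)=c'$.
\end{itemize}
Consequently, every poset isomorphism $NC(W,c)\to NC(W',c')$ is either $w\mapsto\psi(w)$ with $\psi(c)=c'$, or $w\mapsto\psi(w)^{-1}$ with $\psi(c)=c'^{-1}$, for a group isomorphism $\psi$ with $\psi(T)=T'$.
\end{theorem}

\begin{proof}
A map $\varphi$ as in $a)$ commutes with the successor maps. Applied termwise, it therefore gives a bijection as in $b)$. This bijection determines $\varphi$, since $\varphi$ takes $\wide(E_1,\dots,E_r)$ to $\wide(\varphi(E_1),\dots,\varphi(E_r))$.

Conversely, let $f$ be as in $b)$. For a CES $\xi=(E_1,\dots,E_n)$, let $\varphi$ send $\wide(E_1,\dots,E_r)$ to the subcategory generated by the first $r$ terms of $f(\xi)$. Suppose that the first $r$ terms of two CESs generate the same subcategory $\cA$. By Theorem \ref{trans} for $\cA$ and $\lp\cA$, they differ by an element of $B_r\times B_{n-r}$. Their images under $f$ differ by the same element, so $\varphi$ is well defined. It preserves order, because every chain in $\Exc(H)$ is generated by initial segments of a single CES. Its inverse is constructed from $f^{-1}$. There is a braid that moves the $i$th term of every CES, unchanged, to the first position. Applying it shows that $\varphi(E_i)$ is the $i$th term of $f(\xi)$. Thus $\varphi$ is as in $a)$ and induces $f$.

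Given $\varphi$ as in $a)$, put $\psi(s_{S_i})=s_{\varphi(S_i)}$. The lines $\wide(S_i,S_j)$ and $\wide(\varphi(S_i),\varphi(S_j))$ have the same number of points. So the Coxeter relations are respected, and $\psi$ is a homomorphism. The identity $\psi(s_E)=s_{\varphi(E)}$ holds for the terms of $(S_1,\dots,S_n)$. It is preserved by mutation, because $s_{\nu_L(Y)}=s_Ys_Xs_Y$. By Theorem \ref{trans}, it holds for all exceptional $E$. The same construction for $\varphi^{-1}$ gives the inverse of $\psi$. Both maps take reflections to reflections, and $\psi(c)=c'$ by Theorem \ref{nc}. Under that theorem, $\varphi$ is the restriction of $\psi$.

Conversely, a map $\psi$ as in $c)$ restricts to a poset isomorphism $NC(W,c)\to NC(W',c')$, and so defines an isomorphism $\varphi$ with $s_{\varphi(E)}=\psi(s_E)$. It takes the maximal chain of a CES $(E_i)$ to the maximal chain of a CES $(E_i')$. Comparing consecutive elements of the chains gives $s_{E'_i}=\psi(s_{E_i})$, so $E'_i=\varphi(E_i)$. Hence $\varphi$ is as in $a)$, and it determines $\psi$.

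For the last statement, use Theorem \ref{rigid}. If $\varphi$ reverses exceptional sequences, compose it with the duality. This replaces $c'$ by $c'^{-1}$ and acts on noncrossing partitions by inversion.
\end{proof}

We write $\Aut^+\Exc(H)$ for the group of automorphisms that preserve exceptional sequences. By Theorem \ref{rigid}, it has index at most two in $\Aut\Exc(H)$.

\begin{corollary}\label{normalizer}
Let $H$ be connected of rank $n\ge3$, and let $\Gamma\subset B_n$ be the stabilizer of a CES. Then $\Aut^+\Exc(H)$ acts freely on the CESs, and it is isomorphic to $N_{B_n}(\Gamma)/\Gamma$.
\end{corollary}

\begin{proof}
By Theorems \ref{trans} and \ref{classify}, it is the group of equivariant permutations of $B_n/\Gamma$.
\end{proof}

\section{Derived categories of quivers}\label{sec:derived}

From now on, $Q$ and $Q'$ are connected acyclic quivers with at least three vertices, and we write $\Exc(Q)$ for $\Exc(\Bbbk Q)$.

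\subsection{Lifting isomorphisms to equivalences}

Put $\Hom^\bullet(X,Y)=\bigoplus_d\Hom(X,Y[d])$. For an exceptional pair in $D^b(\Bbbk Q)$, this space is concentrated in a single degree, by $iv)$ of Section \ref{sec:lines}. Its dimension is the number of arrows in the quiver of the line generated by the pair. We call this number the \textbf{multiplicity} of the line. Lines of multiplicity $0$, $1$ and at least $2$ have $2$, $3$ and infinitely many points, respectively.

\begin{theorem}\label{derived}
Let $\varphi:\Exc(Q)\to\Exc(Q')$ be a poset isomorphism. Suppose that
\begin{itemize}
\item[$a)$] $Q$ has no multiple arrows, or
\item[$b)$] $\varphi$ preserves the multiplicity of every line.
\end{itemize}
Then $\varphi$ is induced by a covariant or contravariant triangle equivalence $D^b(\Bbbk Q)\to D^b(\Bbbk Q')$.
\end{theorem}

The main point is to choose shifts of the images of the simple modules consistently around the cycles of $Q$. We measure the obstruction as follows.

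\begin{definition}
An exceptional sequence $\xi=(X_1,\dots,X_m)$ of objects of $D^b(\Bbbk Q)$, with $m\ge3$, is a \textbf{cycle} if its graph of non-orthogonal pairs is a cycle. For an edge $i<j$, let $d_{ij}$ be the degree of $\Hom^\bullet(X_i,X_j)$. Fix a direction around the cycle. The \textbf{winding number} is
\[
\omega(\xi)=\sum\pm(d_{ij}-1),
\]
where the sum is over the edges, and the sign is $+$ if the edge is traversed from $i$ to $j$.
\end{definition}

The winding number does not change when the $X_i$ are shifted. It is zero for a cycle of simple modules.

\begin{lemma}\label{winding}
Let $\varphi$ be as in Theorem \ref{derived}, and suppose that it preserves exceptional sequences. If $\xi$ is a cycle of simple $\Bbbk Q$-modules, then $\omega(\varphi(\xi))=0$.
\end{lemma}

\begin{proof}
We first describe how to contract an edge of an arbitrary cycle. Choose an edge $i<j$ with $j-i$ minimal. The terms between $X_i$ and $X_j$ are orthogonal to both, so after reordering we may assume that $j=i+1$. Shift $X_j$ so that $d_{ij}=1$, and put $V=\Hom(X_i,X_j[1])$. The universal extension
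\begin{equation}\label{univ}
V^*\otimes X_j\longrightarrow N\longrightarrow X_i\longrightarrow V^*\otimes X_j[1]
\end{equation}
defines an object $N$ which is, up to shift, the successor of $X_j$ on the line generated by $X_i$ and $X_j$. Replacing the pair $(X_i,X_j)$ by the single term $N$ gives an exceptional sequence. This operation commutes with $\varphi$, up to shifts.

Suppose that $m\ge4$. Each remaining term $X$ is orthogonal to at least one of $X_i$ and $X_j$. By \eqref{univ}, the graded space of morphisms between $X$ and $N$ is the space of morphisms between $X$ and $X_i$, or a sum of $\dim V$ copies of the space between $X$ and $X_j$. So the new sequence is a cycle of length $m-1$ with the same winding number. If all the old edges have multiplicity one, so do the new ones.

Suppose that $m=3$. The remaining term $X$ comes after both $X_i$ and $X_j$ or before both. We treat the first case, as the second is the same. There is a long exact sequence formed by
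\[
\Hom^\bullet(X_i,X)\longrightarrow\Hom^\bullet(N,X)\longrightarrow V\otimes\Hom^\bullet(X_j,X).
\]
Each outer term is nonzero and concentrated in a single degree, and these degrees differ by $\pm\omega$. Let $e$ be the sum of their dimensions. Then $\dim\Hom^\bullet(N,X)\le e$, and we claim that equality holds if and only if $\omega=0$. If $\omega=0$, the connecting map vanishes for degree reasons. Conversely, if equality holds, then the connecting map vanishes, and the two degrees agree because $\Hom^\bullet(N,X)$ is concentrated in a single degree.

Now contract $\xi$ and $\varphi(\xi)$ in parallel. Under hypothesis $a)$, all edges of both cycles have multiplicity one at every stage. Under either hypothesis, the number $e$ at the last step is thus the same for both. Since $\omega(\xi)=0$, the final pair obtained from $\xi$ has multiplicity $e$. Under $b)$, so does its image. Under $a)$ we have $e=2$, so the final line has infinitely many points, and its image has multiplicity at least $2=e$. In both cases equality holds for $\varphi(\xi)$, and so $\omega(\varphi(\xi))=0$.
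\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
By Theorem \ref{rigid} and duality, we may assume that $\varphi$ preserves exceptional sequences. Put $E_i=\varphi(S_i)$. Under either hypothesis,
\[
\dim\Hom^\bullet(E_i,E_j)=\dim\Ext^1(S_i,S_j)\qquad(i\ne j).
\]
By Lemma \ref{winding}, the winding number of the $E_i$ vanishes on every chordless cycle in the underlying simple graph of $Q$. A cycle with a chord is a sum of two shorter cycles, so it vanishes on all cycles. Hence we can shift the $E_i$ so that $\Hom^\bullet(E_i,E_j)$ lies in degree one for all $i\ne j$.

Put $E=\bigoplus E_i$ and $S=\bigoplus S_i$. The graded algebras $\Hom^\bullet(E,E)$ and $\Hom^\bullet(S,S)$ are now isomorphic. They are $\Bbbk^n$ in degree zero and vanish in degrees other than zero and one. Consider their minimal $A_\infty$-structures, strictly unital over $\Bbbk^n$. Any product of two or more elements of degree one has degree two, so it vanishes. The two $A_\infty$-algebras are therefore isomorphic.

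The objects $S$ and $E$ generate the two derived categories. So each category is equivalent to the perfect derived category of the corresponding $A_\infty$-algebra \cite{k01}. We obtain an equivalence $F$ with $F(S_i)\cong E_i$. The isomorphism induced by $F$ agrees with $\varphi$ on one CES, so it equals $\varphi$ by Theorems \ref{trans} and \ref{classify}.
\end{proof}

\subsection{The lattice of all thick subcategories}

Assume that $\Bbbk$ is algebraically closed. We regard $\Thick(Q)$ as the lattice of wide subcategories of $\md\Bbbk Q$. A \textbf{brick} is a module with endomorphism ring $\Bbbk$. By \cite{r76}, wide subcategories correspond bijectively to sets of bricks with no nonzero morphisms between distinct members; the set consists of the simple objects of the subcategory.

An element of a complete lattice is \textbf{compact} if, whenever it lies below a join, it lies below a finite subjoin. A wide subcategory is compact if and only if it is finitely generated, that is, has finitely many simple objects. In the next lemma we enlarge a set of bricks by deformation, an idea also used by Asai \cite{as25}.

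\begin{lemma}\label{coatom}
Let $Q$ be any acyclic quiver. A proper wide subcategory $\cU$ of $\md\Bbbk Q$ is both compact and maximal if and only if it is exceptional of rank $n-1$.
\end{lemma}

\begin{proof}
Suppose that $\cU$ is exceptional of rank $n-1$. It is clearly compact. Every module $M$ lies in a triangle $A\to M\to B\to A[1]$ with $A$ generated by $\cU$ and $B$ a sum of shifts of the point $\cU^\perp$. If $M\notin\cU$, then $B\neq0$. So any wide subcategory containing $\cU$ and $M$ contains $\cU^\perp$, and it equals $\md\Bbbk Q$.

Conversely, let $\cU$ be compact and maximal, with simple objects $U_1,\dots,U_r$. Suppose first that their $\Ext^1$-quiver has no loops or oriented cycles. Then they can be ordered to form an exceptional sequence, and maximality gives $r=n-1$.

Otherwise, after renumbering there are nonzero classes $\eta_i\in\Ext^1(U_i,U_{i+1})$ for $i\in\mathbb{Z}/m\mathbb{Z}$, where $1\le m\le r$. For representations $A$ and $B$, the spaces $\Hom(A,B)$ and $\Ext^1(A,B)$ are the kernel and cokernel of the standard map
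\[
d:\bigoplus_{v\in Q_0}\Hom_\Bbbk(A_v,B_v)\longrightarrow\bigoplus_{\alpha\in Q_1}\Hom_\Bbbk(A_{s(\alpha)},B_{t(\alpha)}).
\]
Let $M=U_1\oplus\dots\oplus U_m$, and represent $\sum\eta_i\in\Ext^1(M,M)$ by linear maps $(\eta_\alpha)$. For $z\in\Bbbk$, let $M_z$ be the representation with the vector spaces of $M$ and the maps $M_\alpha+z\eta_\alpha$.

Fix $j\le r$. The standard map for $(U_j,M_z)$ has the form $d_0+zd_1$. The induced map $d_1:\ker d_0\to\operatorname{coker}d_0$ is injective. Indeed, $\ker d_0=\Hom(U_j,M)$ is zero if $j>m$, and otherwise it is spanned by the inclusion, which is sent to $\pm\eta_j\ne0$. Hence $d_0+zd_1$ is injective over $\Bbbk(z)$: a polynomial vector $f_0+zf_1+\cdots$ in its kernel with $f_0\ne0$ would give $d_0f_0=0$ and $d_1f_0=-d_0f_1$. So $\Hom(U_j,M_z)=0$ for all but finitely many $z\in\Bbbk$. The same argument gives $\Hom(M_z,U_j)=0$ for all but finitely many $z$.

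Choose $z$ so that these spaces vanish for all $j$. Let $Y$ be the image of a nonzero endomorphism of $M_z$ of least rank. Then $Y$ is a brick, and it is both a submodule and a quotient of $M_z$. So there are no nonzero morphisms between $Y$ and the $U_j$ in either direction. The wide subcategory with simple objects $U_1,\dots,U_r,Y$ strictly contains $\cU$. It is not $\md\Bbbk Q$, because its $\Ext^1$-quiver has an oriented cycle. This contradicts maximality.
\end{proof}

\begin{theorem}\label{thick}
Let $\Bbbk$ be algebraically closed, and let $Q$ and $Q'$ be connected acyclic quivers with at least three vertices. Every isomorphism $\Thick(Q)\to\Thick(Q')$ restricts to an isomorphism $\Exc(Q)\to\Exc(Q')$. If $Q$ has no multiple arrows, the following are equivalent:
\begin{itemize}
\item[$a)$] $\Thick(Q)\cong\Thick(Q')$;
\item[$b)$] $\Exc(Q)\cong\Exc(Q')$;
\item[$c)$] $D^b(\Bbbk Q')$ is equivalent to $D^b(\Bbbk Q)$ or to $D^b(\Bbbk Q^{\mathrm{op}})$.
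\end{itemize}
\end{theorem}

\begin{proof}
An exceptional subcategory is again the category of representations of an acyclic quiver. Applying Lemma \ref{coatom} repeatedly, we see that a wide subcategory $\cA$ is exceptional if and only if there is a chain of covering relations
\[
\cA=\cA_0\lessdot\cA_1\lessdot\dots\lessdot\cA_r=\md\Bbbk Q
\]
in $\Thick(Q)$ whose terms are all compact. This condition refers only to the lattice. That proves the first statement and shows that $a)$ implies $b)$. Theorem \ref{derived} shows that $b)$ implies $c)$. An equivalence or duality induces an isomorphism of lattices, so $c)$ implies $a)$.
\end{proof}

By Happel's theorem \cite{h88}, condition $c)$ says that $Q'$ is obtained from $Q$ or $Q^{\mathrm{op}}$ by reversing the arrows at a sequence of sinks and sources.

\begin{remark}
The hypothesis on multiple arrows cannot simply be dropped from Theorem \ref{derived}. By Theorem \ref{nc}, replacing a double arrow by a triple arrow does not change $\Exc(Q)$. We do not know whether the larger lattice $\Thick(Q)$ determines all multiplicities. If it does, then Theorem \ref{derived} $b)$ extends Theorem \ref{thick} to all connected acyclic quivers with at least three vertices. Our arguments also do not cover infinite Coxeter groups that are not Weyl groups, since the proof of Lemma \ref{poles} uses the integrality of the Euler form.
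\end{remark}

\section{Applications}\label{sec:app}

We now describe $\Aut\Exc(Q)=\Aut NC(W,c)$ for three families of connected quivers with $n\ge3$ vertices.

\subsection{Dynkin quivers}

The following formula contains the orders found in \cite{b97,h19} for the simply laced types, and treats all of these types at once.

\begin{corollary}
Let $Q$ be a Dynkin quiver with Coxeter number $h$, and let $G$ be the automorphism group of its underlying graph. Then $|\Aut\Exc(Q)|=h\,|G|$.
\end{corollary}

\begin{proof}
By Theorem \ref{derived}, each $\varphi\in\Aut^+\Exc(Q)$ is induced by an automorphism $g$ of the root system. We have $gs_Eg^{-1}=s_{\varphi(E)}$, so $g$ commutes with $c$. Conversely, each such $g$ defines an element of $\Aut^+\Exc(Q)$ by Theorem \ref{classify}. This element is trivial only if $g$ sends each simple root to itself or its negative, and then $g=\pm1$ because $Q$ is connected.

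The automorphism group of the root system is $W\rtimes G$. All Coxeter elements of $W$ are conjugate, and the centralizer of $c$ in $W$ has order $h$ \cite{sp74}. So the centralizer of $c$ in $W\rtimes G$ has order $h|G|$, and $\Aut^+\Exc(Q)$ has order $h|G|/2$. Since $c$ is conjugate to $c^{-1}$, there is also an automorphism that reverses exceptional sequences.
\end{proof}

\begin{example}
In type $\mathbb{A}_n$ the order is $2(n+1)$, and the automorphisms are the rotations and reflections of chord diagrams. The reflections reverse the clockwise order used in \cite{gimo}. In types $\mathbb{D}_4$, $\mathbb{E}_6$, $\mathbb{E}_7$ and $\mathbb{E}_8$ the orders are $36$, $24$, $18$ and $30$.
\end{example}

\subsection{Tame and wild quivers without multiple arrows}

\begin{corollary}
If $Q$ is not Dynkin and has no multiple arrows, then the Auslander--Reiten translation $\tau$ generates an infinite cyclic subgroup of finite index in $\Aut\Exc(Q)$.
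\end{corollary}

\begin{proof}
By Theorem \ref{derived}, every element of $\Aut^+\Exc(Q)$ comes from an autoequivalence of $D^b(\Bbbk Q)$. The only Auslander--Reiten components with finitely many $\tau$-orbits are the shifts of the component $\mathbb{Z}Q^{\mathrm{op}}$ that contains the projective modules \cite{h88}. After a shift, the autoequivalence therefore preserves this component. Its action on the component determines the automorphism, by Corollary \ref{normalizer}, since the indecomposable projectives form a CES.

An automorphism of $\mathbb{Z}Q^{\mathrm{op}}$ that preserves each of the $n$ orbits of $\tau$ acts on the vertices as a power of $\tau$, because $Q$ is connected. So $\langle\tau\rangle$ has finite index. It is infinite because the modules $\tau^{-j}P$ are pairwise distinct for $j\geq0$ and $P$ indecomposable projective.
\end{proof}

\subsection{Quivers with many arrows}

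At the other extreme, the poset has many more symmetries than the derived category.

\begin{corollary}
Suppose that any two vertices of $Q$ are joined by at least two arrows. Then $\Aut^+\Exc(Q)$ is isomorphic to $B_n$, acts simply transitively on the CESs, and has index two in $\Aut\Exc(Q)$.
\end{corollary}

\begin{proof}
Here $W$ is the free product of $n$ groups of order two. On reflections, mutation is Artin's action of $B_n$ on this free product, which is faithful \cite{bh73,cp05}. So the stabilizer of $(S_1,\dots,S_n)$ is trivial, and Corollary \ref{normalizer} gives the first two statements. The automorphism $s_{S_i}\mapsto s_{S_{n+1-i}}$ of $W$ takes $c$ to $c^{-1}$. It induces an automorphism of the poset that reverses exceptional sequences.
\end{proof}

\end{document}
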